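\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{o}}
\renewcommand{\sp}{\mathfrak{sp}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\T}{\mathbb T}
\newcommand{\Tg}{\mathbb T_{\mathfrak g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

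\title[Tensor modules via Frobenius reciprocity]{The Koszul category of tensor
modules via Frobenius reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B65, 17B10, 16S37}
\keywords{Finitary Lie algebra, tensor module, Frobenius reciprocity, Koszul algebra}

\begin{document}

\begin{abstract}
Let $\gg$ be $\sl(\infty)$, $\so(\infty)$ or $\sp(\infty)$. Dan-Cohen, Penkov and
Serganova proved that the absolute weight $\gg$-modules of finite length are the
tensor modules, that tensor products of natural and conatural modules are injective
among them, and that the resulting category $\Tg$ is Koszul. We give a short
self-contained proof which treats the three Lie algebras together. The main step is
a form of Frobenius reciprocity that turns invariant functionals into homomorphisms
to tensor modules. It requires no classification of simple modules and no knowledge
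of the composition factors of tensor powers. We also recover the equivalence of
$\T_{\so(\infty)}$ with $\T_{\sp(\infty)}$ and the Koszul self-duality of
$\T_{\sl(\infty)}$.
\end{abstract}

\maketitle

\section{Introduction}

The finitary Lie algebras $\gg=\sl(\infty)$, $\so(\infty)$, $\sp(\infty)$ are the
unions of the classical matrix Lie algebras under the standard inclusions. Each has
a natural module $V$ and a conatural module $V_*$. Tensor products of these modules
are usually not semisimple; already the contraction $V\otimes V_*\to\CC$ fails to
split. I.~Penkov and K.~Styrkas \cite{PSt} computed the socle filtrations of these
tensor products, and E.~Dan-Cohen, I.~Penkov and V.~Serganova \cite{DPS} found the
category which governs them. It is the category $\Tg$ of finite length modules that
are weight modules for every splitting Cartan subalgebra of $\gg$.

The main theorem of \cite{DPS} has three parts. First, the objects of $\Tg$ are the
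finite length integrable modules in which every vector has a large annihilator, and
they are also the submodules of finite direct sums of the modules
$V^{\otimes p}\otimes V_*^{\otimes q}$. Second, the indecomposable summands of the
latter modules are exactly the indecomposable injectives of $\Tg$. Third, $\Tg$ is
antiequivalent to the category of locally unitary finite-dimensional modules over a
direct limit of finite-dimensional algebras $\cA^r_\gg$, and these algebras are
Koszul in the sense of \cite{BGS}.

The original proof takes the structure of tensor powers from \cite{PSt}. It then
classifies the simple objects by means of a parabolic subalgebra, proves injectivity
by analyzing algebraic duals with the help of \cite{PS1}, and obtains Koszulity by an
induction based on the Pieri rule. The theory was extended in \cite{PS2}, and in
\cite{GS}, where the simple objects are again found by a parabolic argument. S.~Sam
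and A.~Snowden \cite{SS} gave another approach. They describe the category through
Brauer diagrams and through modules over symmetric algebras, so that Koszulity comes
from the Koszul complex. However, they define their category to consist of
subquotients of tensor powers, which leaves the first part of the theorem aside, and
they begin by determining its simple objects.

In this paper we prove all three parts (Theorem~\ref{characterization},
Corollary~\ref{injectives}, Corollary~\ref{bigequiv} and Theorem~\ref{koszul})
without any preliminary study of simple modules. Everything rests on one formula.
Let $\gg'_n\simeq\gg$ be the subalgebra that kills the first $n$ pairs of basis
vectors. Let $\cP_n$ be the symmetric algebra of $V^{\oplus n}\oplus V_*^{\oplus n}$.
Theorem~\ref{reciprocity} states that
\begin{equation}\label{formula}
\Hom_\gg(M,\cP_n)\simeq\Hom_{\gg'_n}(M,\CC)
\end{equation}
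for every integrable module $M$ with large annihilators. By Weyl's theorem on
complete reducibility, the right-hand side is exact in $M$, and as $n$ varies its
elements separate the vectors of $M$. Hence the tensor powers are injective and every
module of finite length embeds in a sum of them. The finite length of tensor powers
and the classification of simple objects, which were inputs of the earlier proofs,
follow in a few lines. Apart from textbook facts on Lie algebras, algebraic groups
and modules, the only tool is Witt's extension theorem. No result of \cite{DPS},
\cite{PSt}, \cite{PS1} or \cite{SS} is assumed.

Several of the ideas have earlier sources. Producing injectives by induction from a
subgroup is standard for algebraic groups \cite[Chapter I.3]{J}. The fact that a
matrix coefficient with large stabilizers on both sides depends only on a corner of
the matrix is basic to G.~Olshanski's theory of unitary representations of infinite
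classical groups \cite{O}; see also \cite{N}. Lemma~\ref{invariants} is a stable form
of the first fundamental theorem of invariant theory \cite{W}. The Cartan subalgebra
used in Proposition~\ref{absolute} is taken from \cite{DPS}. The complex in
Section~\ref{sec:koszul} is the diagrammatic form of the Koszul complex of \cite{SS},
which G.~Powell treats in detail in \cite{P1,P2}. Our contribution is the
formula \eqref{formula} and its use in place of the structure theory of tensor powers
and of simple modules.

In the last section we deduce two further results of \cite{DPS} by inserting signs
into a basis of $\cA^r_\gg$. These are the equivalence
$\T_{\so(\infty)}\simeq\T_{\sp(\infty)}$ and Koszul self-duality for $\sl(\infty)$.

\section{Preliminaries}

We work over $\CC$. Put $W=V\oplus V_*$ for $\gg=\sl(\infty)$, and $W=V=V_*$ for
$\gg=\so(\infty)$, $\sp(\infty)$. The space $W$ has a nondegenerate invariant form
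$\langle\cdot\,,\cdot\rangle$, which is skew for $\sp(\infty)$ and symmetric
otherwise. For $\sl(\infty)$ it extends the pairing of $V$ with $V_*$, and both
summands are isotropic.

A \emph{standard basis} of $W$ is a basis $e_{\pm1},e_{\pm2},\dots$ with
$\langle e_i,e_{-i}\rangle=1$ for $i>0$ and $\langle e_i,e_j\rangle=0$ for
$j\neq-i$. For $\sl(\infty)$ we require $e_i\in V$ and $e_{-i}\in V_*$ for $i>0$. For
$\so(\infty)$ we allow one further basis vector $e_0$, of norm $1$ and orthogonal to
the others.

Fix a standard basis without $e_0$, and let $W_n$ be the span of the $e_i$ with
$|i|\leq n$. The group $G_n=SL(n)$, $SO(2n)$ or $Sp(2n)$ acts on $W_n$, and acts
trivially on $W_n^\perp$. Its Lie algebra is $\gg_n$, so that $\gg=\bigcup\gg_n$, and
we put $G=\bigcup G_n$. Let $G'_n\subset G$ be the pointwise stabilizer of $W_n$, and
let $\gg'_n\subset\gg$ be the annihilator of $W_n$. For $N\geq n+2$ the group
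$G'_n\cap G_N\simeq G_{N-n}$ is connected and semisimple, with Lie algebra
$\gg'_n\cap\gg_N$. Finally, $\tilde G$ is the group of all isometries of $W$ that
preserve $V$ and $V_*$. It acts on $\gg$ by conjugation.

A \emph{splitting Cartan subalgebra} is a maximal toral subalgebra $\hh\subset\gg$
for which $\gg$ is a weight module. These are the subalgebras of diagonal operators
with respect to standard bases \cite{DPSn}. Let us recall why $\hh$ has this form.
If $x\in\gg$ is an $\hh$-weight vector, then $xW$ is finite dimensional and
$\hh$-stable. Such subspaces span $W$, so $W$ is an $\hh$-weight module. The
Gram--Schmidt process in the spaces $W^\lambda+W^{-\lambda}$ gives a standard basis
of weight vectors, and by maximality $\hh$ contains all diagonal elements of $\gg$.

A \emph{shape} is a finite totally ordered set $I$ in which each point $i$ has a
\emph{type} $V^{(i)}\in\{V,V_*\}$. For $\so(\infty)$ and $\sp(\infty)$ there is only
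one type. Exchanging $V$ and $V_*$ gives the shape $I_*$. We put
\[
T^I=\bigotimes_{i\in I}V^{(i)},\qquad X_I=\prod_{i\in I}V^{(i)}.
\]
A shape is \emph{standard} if it is $\{1,\dots,k\}$ for some $k\geq 0$, with the
points of type $V$ placed first. Every $T^I$ is isomorphic to one with $I$ standard.
Let $T$ be the direct sum of the $T^I$ over all standard shapes, and let $T^{\leq r}$
be the part with $|I|\leq r$. A \emph{tensor module} is a subquotient of a finite
direct sum of modules $T^I$.

Let $B_I$ be the space of $I\times I$ matrices that are skew for $\sp(\infty)$ and
symmetric otherwise; for $\sl(\infty)$ we also require the $(i,j)$ entry to vanish
when $i$ and $j$ have the same type. The \emph{Gram map} is
\[
\Gamma:X_I\to B_I,\qquad \Gamma(x)=(\langle x_i,x_j\rangle)_{i,j\in I}.
\]
We say that a tuple $x\in X_I$ lies in a subspace of $W$ if all its entries do.

\begin{lemma}[Witt]\label{witt}
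Two linearly independent tuples in $X_I$ which lie in $W_N$ and have the same Gram
matrix are in the same $G_{N+1}$-orbit.
\end{lemma}

\begin{proof}
It is enough to find an isometry of $W_N$ which preserves types and takes one tuple
to the other, since its determinant can be corrected on the span of $e_{\pm(N+1)}$.
For $\so(\infty)$ and $\sp(\infty)$ this is Witt's extension theorem. For
$\sl(\infty)$, put $E=V\cap W_N$. A tuple amounts to an injection
$\iota:\CC^p\to E$ and a surjection $\pi:E\to\CC^q$, and its Gram matrix amounts to
$\pi\iota$. Fix a complement $R$ to $\im\pi\iota$. Lift $R$ to $E$, and choose a
complement to $\ker\pi\cap\im\iota$ in $\ker\pi$. This identifies $E$ with
$\CC^p\oplus R\oplus\CC^d$, with $\iota(u)=(u,0,0)$ and
$\pi(u,v,w)=\pi\iota(u)+v$. So $\pi\iota$ determines the tuple up to $GL(E)$.
\end{proof}

\begin{lemma}\label{section}
For each $n$ there is an affine map $s:B_I\to X_I$ such that every $s(\beta)$ is
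linearly independent, lies in $W_n^\perp$, and has Gram matrix $\beta$.
\end{lemma}

\begin{proof}
Choose distinct integers $k_i>n$ for $i\in I$. Let $(z_i,z_i')$ be
$(e_{k_i},e_{-k_i})$ if $V^{(i)}=V$, and $(e_{-k_i},e_{k_i})$ otherwise. Then
$\langle z_i,z'_j\rangle=\delta_{ij}$ and
$\langle z_i,z_j\rangle=\langle z'_i,z'_j\rangle=0$. Take
$s(\beta)_j=z_j+\frac12\sum_i\beta_{ij}z'_i$.
\end{proof}

Let $A\subset B_I$ be an affine subspace. We call a function on $\Gamma^{-1}(A)$
\emph{regular} if, for every $N$, it is regular on the affine variety of those tuples
in $\Gamma^{-1}(A)$ which lie in $W_N$.

\begin{lemma}\label{invariants}
A regular $G$-invariant function $F$ on $\Gamma^{-1}(A)$ equals $P\circ\Gamma$ for a
unique polynomial $P$ on $A$.
\end{lemma}

\begin{proof}
Take $s$ as in Lemma~\ref{section}. The only candidate is $P=F\circ s|_A$, and this
is a polynomial. By Lemma~\ref{witt}, $F(x)=P(\Gamma(x))$ when $x$ is linearly
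independent. An arbitrary $x\in\Gamma^{-1}(A)$ lies in some $W_n$. Choose a linearly
independent $z\in X_I$ in $W_n^\perp$ with $\Gamma(z)=0$. Then
$\Gamma(x+tz)=\Gamma(x)$, and $x+tz$ is linearly independent for $t\neq0$. Hence
$F(x+tz)=P(\Gamma(x))$ for $t\ne0$, and by continuity also for $t=0$.
\end{proof}

\section{The category $\Tg$}

A $\gg$-module $M$ is \emph{integrable} if each element of $\gg$ acts locally
finitely. By the Poincar\'e--Birkhoff--Witt theorem, $\gg_N$ acts locally finitely as
soon as the elements of one of its bases do. So $M$ is integrable if and only if it
is a sum of finite-dimensional $\gg_N$-modules for every $N$. For
$\gamma\in\tilde G$, we write $M^\gamma$ for the space $M$ with $x\in\gg$ acting as
$\gamma x\gamma^{-1}$.

\begin{defn}
A $\gg$-module $M$ is
\begin{enumerate}
\item an \emph{absolute weight module} if it is a weight module for all splitting
Cartan subalgebras;
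\item \emph{$\tilde G$-invariant} if $M^\gamma\simeq M$ for all $\gamma\in\tilde G$;
\item \emph{smooth} if it is integrable and each vector is killed by some $\gg'_n$.
\end{enumerate}
The absolute weight modules of finite length form the full subcategory $\Tg$ of the
category of $\gg$-modules.
\end{defn}

For $n\geq2$, $\gg'_n$ is the derived algebra of the centralizer of $\gg_n$. Thus the
second requirement in (3) is the condition of \cite{DPS} that annihilators have
finite corank. It does not depend on the standard basis, since every
finite-dimensional subspace of $W$ lies in some $W_n$. Smooth modules and absolute
weight modules are each closed under subquotients and direct sums. Every $T^I$
belongs to both classes.

\begin{lemma}\label{integrate}
The action of $\gg$ on a smooth module integrates to an action of $G$, whose
restriction to each $G_N$ is a sum of finite-dimensional algebraic representations.
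\end{lemma}

\begin{proof}
The action of $\gg_N$ integrates to the simply connected group, so only
$\so(\infty)$ needs comment. The kernel of $\mathrm{Spin}(2N)\to SO(2N)$ is the same
group $\{\pm1\}$ for all $N\geq2$. For $N\geq n+2$ it lies in the connected subgroup
with Lie algebra $\gg'_n\cap\gg_N$. Hence it fixes every vector killed by $\gg'_n$.
\end{proof}

By connectedness, $\gg$ and $G$ define the same submodules and homomorphisms of
smooth modules. Likewise $\gg'_n$ and $G'_n$ have the same invariant vectors and
functionals.

\begin{prop}\label{absolute}
Let $\hh$ be a splitting Cartan subalgebra. If $M$ is a weight module for every
$\tilde G$-conjugate of $\hh$, then $M$ is smooth.
\end{prop}

\begin{proof}
In this proof we define $W_n$, $G_n$, $\gg_n$ and $\gg'_n$ by a standard basis in
which $\hh$ is diagonal, with $e_0\in W_n$ if $e_0$ is present. The $G_N$-conjugates
of $\hh\cap\gg_N$ span $\gg_N$ and act diagonalizably on $M$. So $M$ is integrable.

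Let $m\in M$ have $\hh$-weight $\mu$, and suppose that no $\gg'_n$ kills $m$. The Lie
algebra $\gg'_n$ is generated by the root vectors whose roots have the form
$\pm\epsilon_i\pm\epsilon_j$ with $n<i<j$. We can therefore choose such root vectors
$x_1,x_2,\dots$ with $x_km\neq0$, whose roots $\alpha_k$ involve pairwise disjoint
sets $\{i,j\}$. They act on mutually orthogonal summands of $W$, so
$\gamma=\prod_k\exp x_k$ is an element of $\tilde G$. If $h_k\in\hh$ is the coroot of
$\alpha_k$, then $\gamma h_k\gamma^{-1}=h_k-2x_k$. Since $m$ is a finite sum of
weight vectors for $\gamma\hh\gamma^{-1}$, the vectors
\[
(h_k-2x_k)m=\mu(h_k)m-2x_km
\]
span a finite-dimensional space. This is impossible, because the nonzero vectors
$x_km$ have distinct weights $\mu+\alpha_k$.
\end{proof}

\begin{thm}\label{characterization}
For a $\gg$-module $M$ of finite length, the following are equivalent:
\begin{enumerate}
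\item $M$ belongs to $\Tg$;
\item $M$ is $\tilde G$-invariant and is a weight module for some splitting Cartan
subalgebra;
\item $M$ is smooth;
\item $M$ embeds in a finite direct sum of modules $T^I$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (1) and (2) implies the hypothesis of Proposition~\ref{absolute}, and hence
(3). Condition (4) clearly implies (1). It also implies (2). Indeed, $\tilde G$ acts
on each $T^I$, and by Lemma~\ref{witt} any $\gamma\in\tilde G$ agrees on any given
$W_n$ with an element of $G$. So $\gamma$ and $\gamma^{-1}$ preserve every submodule
$M$ of a direct sum of modules $T^I$, and $m\mapsto\gamma m$ is an isomorphism
$M\to M^\gamma$. That (3) implies (4) is part (3) of Theorem~\ref{cogenerate} below,
whose proof does not use the present theorem.
\end{proof}

\section{Injective and simple objects of $\Tg$}

Regard the basis $b_n=(e_1,\dots,e_n,e_{-1},\dots,e_{-n})$ of $W_n$ as a tuple of the
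appropriate shape $I_n$, and put
\[
Z_n=\{x\in X_{I_n}\mid\Gamma(x)=\Gamma(b_n)\}.
\]
The matrix $\Gamma(b_n)$ is nondegenerate, so all tuples in $Z_n$ are linearly
independent. By Lemma~\ref{witt}, $Z_n$ is the $G$-orbit of $b_n$. The stabilizer of
$b_n$ is $G'_n$.

Let $\cP_n$ be the algebra of functions on $X_{I_n}$ generated by the linear
functions $x\mapsto\langle x_i,w\rangle$ with $i\in I_n$, $w\in W$. The group $G$
acts by $(gf)(x)=f(g^{-1}x)$, and
\[
\cP_n\simeq S(V_*)^{\otimes n}\otimes S(V)^{\otimes n}.
\]
In particular $\cP_n$ is smooth. It is the direct sum of its multihomogeneous
components. Each component is a direct summand of some $T^I$, and each $T^I$ with
$|I|\leq n$ is isomorphic to a component.

\begin{thm}\label{reciprocity}
For every smooth module $M$, evaluation at $b_n$ is an isomorphism
\[
\Hom_\gg(M,\cP_n)\longrightarrow\Hom_{\gg'_n}(M,\CC).
\]
\end{thm}

\begin{proof}
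We first observe that any $f\in\cP_n$ is determined by its restriction to $Z_n$.
Given $x\in X_{I_n}$, choose $k$ so large that $x$ lies in $W_k$ and $f$ involves
only vectors $w\in W_k$. Lemma~\ref{section} gives a tuple $z$ in $W_k^\perp$ with
$\Gamma(z)=\Gamma(b_n)-\Gamma(x)$. Then $x+z\in Z_n$ and $f(x)=f(x+z)$.

If $\varphi:M\to\cP_n$ is a homomorphism and $\xi(m)=\varphi(m)(b_n)$, then
\begin{equation}\label{coefficient}
\varphi(m)(gb_n)=\xi(g^{-1}m)\qquad\text{for all }g\in G,\ m\in M.
\end{equation}
So $\xi$ is $G'_n$-invariant, and it determines $\varphi$ by the observation above.

Conversely, let $\xi$ be a $G'_n$-invariant functional on $M$. Let $m\in M$, and
choose $k$ such that $G'_k$ fixes $m$. The formula
\[
F(gb_n,hb_k)=\xi(g^{-1}hm),\qquad g,h\in G,
\]
gives a well-defined $G$-invariant function on $Z_n\times Z_k$. This function is
regular. Indeed, let $N\geq n,k$. The right-hand side is regular on
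$G_{N+1}\times G_{N+1}$, so it descends to a regular function on the orbit of
$(b_n,b_k)$ under this group (in characteristic zero an orbit is the quotient by the
stabilizer). By Lemma~\ref{witt}, this orbit contains all points of $Z_n\times Z_k$
that lie in $W_N$.

Now $Z_n\times Z_k=\Gamma^{-1}(A)$, where $A\subset B_{I_n\sqcup I_k}$ is the affine
space of matrices with diagonal blocks $\Gamma(b_n)$ and $\Gamma(b_k)$. By
Lemma~\ref{invariants}, $F(x,y)$ is a polynomial in the numbers
$\langle x_i,y_j\rangle$. Substituting $y=b_k$, we obtain an element
$\varphi(m)\in\cP_n$ that satisfies \eqref{coefficient}. As \eqref{coefficient}
characterizes $\varphi(m)$, the map $\varphi$ is linear and $G$-equivariant.
\end{proof}

The next lemma says that the trivial module is injective among integrable modules.
This is known from \cite{PS1}, and the proof is short.

\begin{lemma}\label{extend}
Let $M$ be an integrable $\gg$-module and $L\subset M$ a $\gg'_n$-submodule. Every
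$\gg'_n$-invariant functional on $L$ extends to a $\gg'_n$-invariant functional on
$M$.
\end{lemma}

\begin{proof}
Let $\kk=\gg'_n\cap\gg_N$ with $N\geq n+2$. By Weyl's theorem $L$ has a $\kk$-stable
complement in $M$, so $L\cap\kk M=\kk L$. Taking the union over $N$ gives
$L\cap\gg'_nM=\gg'_nL$. Thus $L/\gg'_nL\to M/\gg'_nM$ is injective.
\end{proof}

\begin{thm}\label{cogenerate}
\begin{enumerate}
\item Each $T^I$ is injective in the category of smooth modules.
\item If $M$ is smooth and $0\neq m\in M$, then some homomorphism from $M$ to some
$T^I$ does not kill $m$.
\item A smooth module of finite length embeds in a finite direct sum of modules $T^I$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{reciprocity} and Lemma~\ref{extend}, $\cP_n$ is injective. Hence
so are its direct summands.

(2) Choose $n$ with $\gg'_nm=0$. Lemma~\ref{extend}, applied to $L=\CC m$, gives a
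$\gg'_n$-invariant functional with $\xi(m)=1$. The corresponding homomorphism
$\varphi:M\to\cP_n$ has $\varphi(m)\neq0$. Project to a multihomogeneous component in
which $\varphi(m)$ is nonzero.

(3) Among all homomorphisms to finite direct sums of modules $T^I$, take one whose
kernel has minimal length. By (2) this kernel is zero.
\end{proof}

The proof of Theorem~\ref{characterization} is now complete. We turn to the
homomorphisms between the modules $T^I$.

A \emph{pair} in a shape $I$ is a two-element subset of $I$, whose points must have
different types if $\gg=\sl(\infty)$. A \emph{matching} is a set $c$ of disjoint
pairs, and $I\setminus c$ is the shape formed by the unmatched points. The
contraction $\kappa_c:T^I\to T^{I\setminus c}$ replaces the factors $v_i,v_j$ of each
pair $\{i<j\}\in c$ by the scalar $\langle v_i,v_j\rangle$. Since $I\setminus c$
inherits its order from $I$, in all three cases we have
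\begin{equation}\label{compose}
\kappa_{c'}\kappa_c=\kappa_{c\cup c'}
\qquad\text{for every matching $c'$ in $I\setminus c$}.
\end{equation}
A \emph{diagram} from $I$ to $J$ consists of a matching $c$ in $I$ and a
type-preserving bijection $\sigma:I\setminus c\to J$. Letting $\sigma$ permute the
tensor factors, we get a homomorphism $\sigma\kappa_c:T^I\to T^J$.

\begin{prop}\label{homs}
The homomorphisms $\sigma\kappa_c$ attached to the diagrams from $I$ to $J$ form a
basis of $\Hom_\gg(T^I,T^J)$. In particular, this space is zero if $|J|>|I|$.
\end{prop}

\begin{proof}
Pair $T^J$ with $T^{J_*}$ factor by factor. A homomorphism $\varphi:T^I\to T^J$ is
determined by the invariant multilinear function
\[
F(x,y)=\bigl\langle\varphi(\otimes_ix_i),\otimes_jy_j\bigr\rangle
\]
on $X_I\times X_{J_*}$. Write $F=P\circ\Gamma$ by Lemma~\ref{invariants}. Rescaling
one vector at a time and using the uniqueness of $P$, we see that each index occurs
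exactly once in each monomial of $P$. So these monomials correspond to matchings that
cover $I\sqcup J_*$.

Given $(x,y)$, choose $n$ such that $x$ and $y$ lie in $W_n$ and
$\varphi(\otimes_ix_i)\in W_n^{\otimes|J|}$. Adding to $y$ a tuple $z$ in $W_n^\perp$
does not change $F$. It changes $\Gamma(x,y)$ only by adding $\Gamma(z)$ to the
$J_*\times J_*$ block, and $\Gamma(z)$ is arbitrary by Lemma~\ref{section}. As
$\Gamma$ is surjective, $P$ does not involve that block. The remaining monomials are
exactly the polynomials attached to the maps $\sigma\kappa_c$, and distinct monomials
are linearly independent.
\end{proof}

Thus for standard $I$ we have $\End_\gg T^I=\CC[S_I]$, where $S_I$ is the group of
type-preserving permutations. It is $S_p\times S_q$ for $\sl(\infty)$ and $S_p$
otherwise. Its irreducible representations are indexed by pairs of partitions
$\lambda=(\lambda^1,\lambda^2)$, respectively by partitions $\lambda$, and we call
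$I$ the shape of $\lambda$. Let $\YY_\lambda\in\CC[S_I]$ be a Young idempotent for
$\lambda$, and put $\tilde V_\lambda=\YY_\lambda T^I$. Then $T^I$ is a finite direct
sum of copies of the $\tilde V_\lambda$ of shape $I$.

\begin{cor}\label{injectives}
\begin{enumerate}
\item Each $T^I$ has finite length, and the objects of $\Tg$ are exactly the tensor
modules.
\item The modules $T^I$ and $\tilde V_\lambda$ are injective in $\Tg$ and in the
category of all absolute weight modules.
\item The socle $V_\lambda$ of $\tilde V_\lambda$ is simple. Up to isomorphism and
without repetition, the $V_\lambda$ are the simple objects of $\Tg$ and the
$\tilde V_\lambda$ are its indecomposable injectives.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem~\ref{cogenerate}, the functor $\bigoplus_J\Hom_\gg(\,\cdot\,,T^J)$,
with $J$ standard, is exact on smooth modules and kills no nonzero one. Its value on
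$T^I$ is finite dimensional by Proposition~\ref{homs}, and this dimension bounds the
length of $T^I$. Now apply Theorem~\ref{characterization}.

(2) Absolute weight modules are smooth by Proposition~\ref{absolute}, so this follows
from Theorem~\ref{cogenerate}.

(3) We have $\End_\gg\tilde V_\lambda=\YY_\lambda\CC[S_I]\YY_\lambda=\CC$. By
injectivity, every endomorphism of the socle extends to $\tilde V_\lambda$ and is
therefore scalar. So the socle is simple. If $V_\lambda\simeq V_\mu$, there are
nonzero maps between $\tilde V_\lambda$ and $\tilde V_\mu$ in both directions. Then
$\lambda$ and $\mu$ have the same shape $I$ by Proposition~\ref{homs}, and
$\YY_\mu\CC[S_I]\YY_\lambda\neq0$ forces $\lambda=\mu$. Finally, every object of
$\Tg$ embeds in a finite direct sum of modules $\tilde V_\lambda$. Hence a simple
object is some $V_\lambda$, and an indecomposable injective is some
$\tilde V_\lambda$ by the Krull--Schmidt theorem.
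\end{proof}

\section{Koszulity of $\Tg$}\label{sec:koszul}

Let $\Tg^r$ be the full subcategory of $\Tg$ formed by the modules whose composition
factors embed in $T^{\leq r}$. Then $\Tg=\bigcup_r\Tg^r$. Put
\[
\cA^r_\gg=\End_\gg T^{\leq r},\qquad
\cA_\gg=\bigcup_r\cA^r_\gg=\bigoplus_{I,J\text{ standard}}\Hom_\gg(T^I,T^J).
\]
We omit the subscript $\gg$ when it is clear. By Proposition~\ref{homs}, $\cA^r$ is
finite dimensional and has a basis of diagrams. We grade it by the number of pairs in
a diagram. Its degree zero part $\cA^r_0=\bigoplus_{|I|\leq r}\CC[S_I]$ is
semisimple. Write $1_I$ for the identity of $T^I$. An $\cA$-module $X$ is
\emph{locally unitary} if $X=\bigoplus_I1_IX$.

\begin{prop}\label{equiv}
The functors $\Phi=\Hom_\gg(\,\cdot\,,T^{\leq r})$ and
$\Psi=\Hom_{\cA^r}(\,\cdot\,,T^{\leq r})$ are quasi-inverse antiequivalences between
$\Tg^r$ and the category of finite-dimensional unitary $\cA^r$-modules.
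\end{prop}

\begin{proof}
Put $Q=T^{\leq r}$. A composition factor of $T^I$ embeds in some $T^J$. Since $T^J$
is injective, $\Hom_\gg(T^I,T^J)\neq0$, and so $|J|\leq|I|$. Thus $Q\in\Tg^r$.

The rest is the usual Morita argument. If $M\in\Tg^r$, an embedding of $\soc M$ in
$Q^{\oplus a}$ extends to an embedding of $M$. Hence there is an exact sequence
$0\to M\to Q^{\oplus a}\to Q^{\oplus b}$. The functor $\Phi$ is exact, $\Psi$ takes
cokernels to kernels, and the evaluation map $Q\to\Psi\Phi Q$ is bijective. It
follows that $\Phi M$ is finite dimensional and $M\simeq\Psi\Phi M$. In the same way,
a presentation $(\cA^r)^{\oplus b}\to(\cA^r)^{\oplus a}\to X\to0$ shows that
$\Psi X\in\Tg^r$ and $X\simeq\Phi\Psi X$.
\end{proof}

\begin{cor}\label{bigequiv}
The functors $\Hom_\gg(\,\cdot\,,T)$ and $\Hom_{\cA}(\,\cdot\,,T)$ are quasi-inverse
antiequivalences between $\Tg$ and the category of finite-dimensional locally unitary
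$\cA$-modules.
\end{cor}

\begin{proof}
The diagrams whose source has more than $r$ points span an ideal of $\cA$ with
quotient $\cA^r$. A finite-dimensional $\cA$-module is locally unitary exactly when
it is a unitary module over one of these quotients. On unitary $\cA^r$-modules the
second functor equals $\Psi$. On $\Tg^r$ the first functor equals $\Phi$, because for
$|J|>r$ the injective module $T^J$ receives no nonzero map from $T^{\leq r}$, hence
none from an object of $\Tg^r$.
\end{proof}

A nonnegatively graded ring $R$ with $R_0$ semisimple is \emph{Koszul} if the left
module $R_0=R/R_{>0}$ has a graded projective resolution whose $k$-th term is
generated in degree $k$ \cite[Definition 1.2.1]{BGS}. This is equivalent to the
condition on graded extensions used in \cite{DPS}; see
\cite[Proposition 2.1.3]{BGS}.

For a standard shape $I$, define a complex by
\[
K^k(I)=\bigoplus_{|c|=k}T^{I\setminus c}\otimes\Lambda^k(\CC^c),\qquad
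d(t\otimes\omega)=\sum_a\kappa_a(t)\otimes(a\wedge\omega).
\]
Here $c$ runs over the matchings in $I$ with $k$ pairs, and $\CC^c$ is the vector
space with basis $c$. For $t\in T^{I\setminus c}$, the index $a$ runs over the pairs
in $I\setminus c$. Contractions commute by \eqref{compose}, so $d^2=0$.

\begin{thm}\label{koszul}
The algebra $\cA^r_\gg$ is Koszul for every $r$.
\end{thm}

\begin{proof}
Let $I$ be standard with $|I|\leq r$, and put $P_k(I)=\Phi(K^k(I))$. Identifying each
$I\setminus c$ with a standard shape, we have
$P_k(I)\simeq\bigoplus_{|c|=k}\cA^r1_{I\setminus c}$. This module is projective, and
we place its generators in degree $k$. The differential then preserves degrees, since
each $\kappa_a$ has degree one.

By Proposition~\ref{homs}, the summand of $P_k(I)$ indexed by $c$ has a basis of maps
$\sigma\kappa_{c'}$, where $(c',\sigma)$ is a diagram with source $I\setminus c$.
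Label such a basis element by the diagram $D=(\bar c,\sigma)$ with source $I$, where
$\bar c=c\cup c'$, together with the subset $c\subset\bar c$. By \eqref{compose}, the
differential keeps $D$ fixed and removes one pair from $c$. More precisely,
$P_\bullet(I)$ is the direct sum, over all diagrams $D$ from $I$ to standard shapes,
of the duals of the complexes
\[
\Bigl(\Lambda^\bullet(\CC^{\bar c}),\
\omega\mapsto\bigl(\textstyle\sum_{a\in\bar c}a\bigr)\wedge\omega\Bigr).
\]
Exterior multiplication by a nonzero vector gives an exact complex. So only the
diagrams with $\bar c=\varnothing$ contribute to homology, and $P_\bullet(I)$ is a
resolution of $\cA^r1_I/\cA^r_{>0}1_I=\cA^r_01_I$. Summing over $I$ gives the
required resolution of $\cA^r_0$.
\end{proof}

\begin{cor}
The complex $K^\bullet(I)$ is an injective resolution of $\soc T^I$ in $\Tg$. If
$\Ext^k_{\Tg}(V_\lambda,V_\mu)\neq0$, then
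$|\mu^1|-|\lambda^1|=|\mu^2|-|\lambda^2|=k$ for $\gg=\sl(\infty)$, and
$|\mu|-|\lambda|=2k$ for $\gg=\so(\infty)$, $\sp(\infty)$.
\end{cor}

\begin{proof}
The largest semisimple quotient of $\Phi(T^I)$ is $\cA^r_01_I$, so the first
assertion follows from Proposition~\ref{equiv} and the proof above. Let $I$ be the
shape of $\mu$. Then $V_\mu$ is a summand of $\soc T^I$. By
Corollary~\ref{injectives}, $V_\lambda$ maps nontrivially to $K^k(I)$ only if its
shape is obtained from $I$ by deleting $k$ pairs.
\end{proof}

\section{Two symmetries of $\cA_\gg$}

Proposition~\ref{homs} describes $\cA_\gg$ explicitly. The composite $D'D$ of
diagrams $D=(c,\sigma)$ from $I$ to $J$ and $D'=(c',\sigma')$ from $J$ to $L$ is the
diagram $(c\cup\sigma^{-1}c',\sigma'\sigma)$. The product in $\cA_\gg$ is this
composition, up to a sign in the case of $\sp(\infty)$. The next two propositions
are Corollaries 6.11 and 6.4 of \cite{DPS}. Their proofs are diagrammatic versions of
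the twists by the sign character used there and in \cite{SS}.

\begin{prop}
The graded algebras $\cA_{\so(\infty)}$ and $\cA_{\sp(\infty)}$ are isomorphic.
Consequently $\T_{\so(\infty)}\simeq\T_{\sp(\infty)}$.
\end{prop}

\begin{proof}
Call a diagram \emph{oriented} if each of its pairs is ordered. An oriented diagram
$D=(c,\sigma)$ from $I$ to $J$ defines an operator $D_\gg$, in which the ordered pair
$(i,j)$ contributes $\langle v_i,v_j\rangle$. For both Lie algebras
$(D'D)_\gg=D'_\gg D_\gg$. Reversing a pair fixes $D_{\so(\infty)}$ and changes the
sign of $D_{\sp(\infty)}$.

Rearrange $I$ by listing first the points $\sigma^{-1}(j)$ in the order of $J$, and
then the ordered pairs one after another. The sign $\sgn D$ of this rearrangement
does not depend on the order in which the pairs are taken. It is multiplicative under
composition, and it changes when a pair is reversed. Hence
$D_{\so(\infty)}\mapsto(\sgn D)D_{\sp(\infty)}$ is a well-defined isomorphism, and it
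fixes each $1_I$. Now apply Corollary~\ref{bigequiv}.
\end{proof}

The Yoneda algebra $\Ext^\bullet_R(R_0,R_0)$ of a finite-dimensional Koszul algebra
$R$ is the opposite of its quadratic dual $R^!$ \cite[Theorem 2.10.1]{BGS}. So the
following statement says that $\cA^r\simeq((\cA^r)^!)^{\mathrm{opp}}$.

\begin{prop}
For $\gg=\sl(\infty)$, the graded algebras $\cA^r$ and
$\Ext^\bullet_{\cA^r}(\cA^r_0,\cA^r_0)$ are isomorphic.
\end{prop}

\begin{proof}
Let $D=(c,\sigma)$ be a diagram from $I$ to $J$ whose pairs are numbered
$a_1,\dots,a_k$. As the form on $W$ is symmetric, the map
\[
K^\bullet(J)\to K^{\bullet+k}(I),\qquad
t\otimes\omega\mapsto
\sigma^{-1}t\otimes(\sigma^{-1}\omega\wedge a_1\wedge\dots\wedge a_k),
\]
commutes with $d$. Applying $\Phi$, we obtain a class
$[D]\in\Ext^k_{\cA^r}(\cA^r_01_I,\cA^r_01_J)$. The complex
$\Hom_{\cA^r}(P_\bullet(I),\cA^r_01_J)$ has zero differential, and its $k$-th term is
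$\bigoplus_{|c|=k}1_{I\setminus c}\cA^r_01_J$. So the classes $[D]$, with one
numbering chosen for each diagram, form a basis of the Yoneda algebra. Exchanging two
pairs changes the sign of $[D]$. Composition of the chain maps gives
$[D'][D]=[D'D]$, where in $D'D$ the pairs coming from $D'$ are numbered first.

Rearrange the points of type $V_*$ in $I$ by listing first those of the form
$\sigma^{-1}(j)$ in the order of $J$, and then those in $a_1,\dots,a_k$. The sign
$\sgn_*D$ of this rearrangement is multiplicative, and it changes when two pairs are
exchanged. Hence $\sigma\kappa_c\mapsto(\sgn_*D)[D]$ is a well-defined isomorphism.
\end{proof}

\end{document}
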